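\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gh}{\hat{\mathfrak{g}}}
\newcommand{\Ord}{\mathcal{O}_{\ell,\mathrm{ord}}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Br}{\mathcal{R}}
\newcommand{\bt}{\boxtimes}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bW}{\mathbf{W}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\wt}{wt}

\title{\bf A direct construction of the braided tensor categories of ordinary modules at admissible levels}
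\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Creutzig, Huang and Yang that the ordinary modules for a simple affine vertex operator algebra at an admissible level form a braided tensor category with a twist. The tensor product and the structure isomorphisms are those of Huang, Lepowsky and Zhang, but their logarithmic tensor category theory is not used. Beyond basic facts about vertex operator algebras, the only input is Arakawa's semisimplicity theorem. Associativity follows from the semicontinuity of the rank of a matrix of polynomials in one variable.
\end{abstract}

\section{Introduction}

Let $\g$ be a complex simple Lie algebra with dual Coxeter number $h^\vee$, and let $L(\ell,0)$ be the simple vertex operator algebra attached to the affine Lie algebra $\gh$ at level $\ell$. Conformal field theory predicts that suitable categories of $\gh$-modules of level $\ell$ are braided tensor categories, governed by the Knizhnik--Zamolodchikov (KZ) equations \cite{KZ}. Kazhdan and Lusztig \cite{KL} constructed such categories for $\ell+h^\vee\notin\Q_{\ge0}$. At positive integral levels, the correlation functions were analyzed in \cite{TK,TUY}, and Huang and Lepowsky \cite{HL3} obtained the tensor category from intertwining operators.

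Creutzig, Huang and Yang \cite{CHY} treated the admissible levels of Kac and Wakimoto \cite{KW}. They showed that the category $\Ord$ of ordinary $L(\ell,0)$-modules satisfies the hypotheses of the logarithmic tensor category theory \cite{HLZ}, as modified in \cite{H2}. The verification uses Arakawa's theorem \cite{Ar}, finiteness results from \cite{KL} and the differential equations of \cite{H1}. General criteria were later found by Creutzig and Yang \cite{CY} and McRae \cite{Mc}, and Huang \cite{H3} has extended the conclusion to the $C_1$-cofinite modules of any vertex operator algebra. In all these proofs the associativity isomorphism is supplied by the eight-part theory \cite{HLZ} or by a generalization of it.

\subsection{The main result and its proof}

We prove the main theorem of \cite{CHY} directly, for every $\g$ and every admissible $\ell$: the category $\Ord$ is a braided tensor category with a twist, with tensor product $\bt_{P(1)}$ and with the structure isomorphisms of \cite{HLZ}. This is Theorem \ref{main} below.

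The central problem is to write an iterate of intertwining operators as a product. The general theory solves it by constructing the intermediate module inside a full dual space. This requires compatibility conditions, expansions with logarithms, and control of generalized modules that are not known in advance to lie in the category. We count dimensions instead.

A correlation function is determined by its restriction to the top levels of the modules, which are finite dimensional. The null vectors of each module impose linear equations on this restriction. For three points, the equations coming from the module at $0$ imply all the others, and so do those coming from the module at $\infty$. For four points $\infty,1,x,0$, we therefore keep only the equations from $0$ and $\infty$. They are polynomial in $x$. At $x=0$ they separate into two three-point systems, and their solution space is
\[
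\Hom(W_1\bt(W_2\bt W_3),W).
\]
For generic $x$ the solution space can be no larger. But products of intertwining operators already give this many solutions. Hence every four-point function, and in particular every iterate, is a product.

Convergence follows from a short majorant estimate for the KZ equations. No logarithms, generalized modules or Zhu algebras occur, and the null vectors never have to be computed.

\subsection{Earlier work}

Most of the tools are classical. The use of null vector equations together with the KZ equations goes back to Tsuchiya and Kanie \cite{TK}, and the comparison of sewing with semicontinuity to Tsuchiya, Ueno and Yamada \cite{TUY}. Lemmas \ref{reduce}--\ref{jacobi} are standard \cite{B,FB,KL,Li}; we include their proofs. The passage of an annihilating ideal from one module to the others in Proposition \ref{three} is related to arguments in \cite{FM,MY}. The top level of the tensor product is described by coinvariants in \cite{CL}. Deducing coherence from the KZ equations is Drinfeld's idea \cite{D}, and testing the pentagon at a common point of convergence is taken from \cite[Part VIII]{HLZ}.

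Three recent papers are especially close. Moriwaki \cite{Mo} proves the convergence of compositions indexed by binary trees for $C_1$-cofinite modules and obtains a pseudo-braided category. Our Section \ref{sec:comp} is an elementary affine version of that convergence theorem and uses the same kind of coordinates. Alekseev and Liu \cite{AL} prove, by smoothing with mode transition algebras, that the coinvariants of objects of $\Ord$ form vector bundles on $\overline{\mathcal M}_{0,n}$. Liu and Wang \cite{LW} describe the tensor structure of $\Ord$ by the KZ equations and null vectors, taking its existence from \cite{CHY}. We use none of these results. Our contribution is the specialization argument of Proposition \ref{bound}, and the observation that this one inequality can replace the general theory.

\subsection{Organization}

Section 2 lists the facts that we quote. Section 3 describes intertwining operators by linear equations on top levels. Section 4 constructs the tensor product and bounds the space of four-point functions. Section 5 proves convergence. Section 6 constructs the associativity isomorphism and checks the axioms.

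\section{Affine vertex operator algebras and the category $\Ord$}

\subsection{Weyl modules and ordinary modules}

Fix an admissible level $\ell$. Then $\kappa=\ell+h^\vee$ is a positive rational number. Put $\gh_\pm=\g\otimes t^{\pm1}\C[t^{\pm1}]$, and write $a(m)$ for the action of $a\otimes t^m$. The letters $E,E_0,E_1,\dots$ always denote finite-dimensional $\g$-modules.

Let $M(E)=U(\gh_-)\otimes E$ be the Weyl module of level $\ell$ induced from $E$. It is graded by \emph{degree}: $E$ has degree $0$, and $a(-m)$ raises the degree by $m$. If $E$ is irreducible, then $M(E)$ has a unique irreducible quotient $L(E)$. We extend this notation additively and call $E$ the \emph{top level} of $L(E)$.

A module for a vertex operator algebra will always be ordinary: $L_0$ is semisimple, with finite-dimensional eigenspaces and with weights bounded below. By \cite{FZ}, $M(\ell,0)=M(\C)$ is a vertex operator algebra, and $M(E)$ is a module for it with rational weights. The Sugawara formula gives
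\begin{equation}\label{sug}
\kappa L_{-1}e=\sum_b b(-1)b(0)e\qquad(e\in E),
\end{equation}
where $b$ runs over an orthonormal basis of $\g$. On the contragredient $W'$ of a module $W$ we have $\langle a(m)w',w\rangle=-\langle w',a(-m)w\rangle$.

Write $V=L(\ell,0)=M(\ell,0)/J$, and let $\Ord$ be the category of $V$-modules.

\begin{thm}[\cite{Ar}]\label{arakawa}
At an admissible level, every weak $V$-module in the category $\mathcal O$ of $\gh$ is completely reducible, and there are only finitely many irreducible ones up to isomorphism.
\end{thm}

Here $\mathcal O$ consists of the modules on which $L_0$ is locally finite, the Cartan subalgebra is semisimple and the positive nilpotent subalgebra is locally nilpotent. Ordinary modules belong to it, since their weight spaces are finite-dimensional $\g$-modules and their weights are bounded below. Thus every object of $\Ord$ has the form $L(E)$. In particular, it has finite length, $L(E)'=L(E^*)$, and morphisms are the same as $\g$-maps of top levels.

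Let $JM(E)$ be the submodule of $M(E)$ spanned by the coefficients of $Y(v,x)w$ for $v\in J$ and $w\in M(E)$. It is graded by degree. The quotient
\[
Q(E)=M(E)/JM(E)
\]
is the largest quotient of $M(E)$ lying in $\Ord$. For irreducible $E$ it is $L(E)$ or $0$, by semisimplicity. Hence, for any $E$,
\begin{equation}\label{QL}
L(E)\in\Ord\iff Q(E)=L(E)\iff E\to Q(E)\text{ is injective}.
\end{equation}

\subsection{Intertwining operators}

We use the following immediate consequences of the definition of an intertwining operator $\Y$ \cite{FHL}. For $a\in\g$ and $m\in\Z$,
\begin{align}
[a(m),\Y(w,x)]&=\sum_{k\ge0}\tbinom mk x^{m-k}\Y(a(k)w,x),\label{comm}\\
\Y(a(m)w,x)&=\sum_{k\ge0}\tbinom mk\bigl((-x)^ka(m-k)\Y(w,x)-(-x)^{m-k}\Y(w,x)a(k)\bigr),\label{iter}\\
[L_{-1},\Y(w,x)]&=\Y(L_{-1}w,x)=\tfrac{d}{dx}\Y(w,x).\label{der}
\end{align}
The coefficient of $x^r$ in $\Y(w_1,x)w_2$ has weight $\wt w_1+\wt w_2+r$.

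We also use two formal facts, valid for every vertex operator algebra. First, if $\Y$ has type $\binom{W}{W_2\,W_1}$, then $e^{xL_{-1}}\Y(w_2,e^{\pm\pi\ii}x)w_1$ is an intertwining operator of type $\binom W{W_1\,W_2}$ (skew-symmetry, \cite{FHL,HL1}). Second, setting $x=1$ is a bijection from intertwining operators to $P(1)$-intertwining maps of the same type \cite[Proposition 12.2]{HL2}. The definition of these maps is recalled before Lemma \ref{jacobi}.

\section{Conformal blocks and intertwining operators}

Let $W_0,\dots,W_n$ be $M(\ell,0)$-modules and put $\bW=W_0\otimes\cdots\otimes W_n$. Let $K$ be a commutative $\C$-algebra, and let $z_1,\dots,z_n\in K$ have invertible differences, with $z_n=0$. We take $K=\C$ except in Section \ref{sec:comp}.

Place $W_0$ at $\infty$ with the coordinate $t_0=1/t$, and $W_i$ at $z_i$ with the coordinate $t_i=t-z_i$. By partial fractions, the ring $R=K[t,t_1^{-1},\dots,t_n^{-1}]$ is spanned over $K$ by the functions $(t-z_i)^m$, $m\in\Z$. If $f\in R$ has the expansion $\sum_m c_mt_i^m$ at the $i$-th point and $a\in\g$, let $a[f]_i$ be the operator $\sum_m c_ma(m)$ acting on the $i$-th factor of $K\otimes\bW$. Put $a[f]=\sum_{i=0}^na[f]_i$.

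\begin{defn}
A \emph{block} on $\bW$ at $(z_1,\dots,z_n)$ is a $K$-linear map $\Phi:K\otimes\bW\to K$ such that $\Phi\circ a[f]=0$ for all $a\in\g$ and $f\in R$. If each $W_i$ is a quotient of $M(E_i)$, the \emph{top} of $\Phi$ is the induced functional $\phi$ on $E_0\otimes\cdots\otimes E_n$.
\end{defn}

Taking $f=1$ shows that the top is $\g$-invariant.

\begin{lemma}\label{reduce}
Suppose that $W_i$ is a quotient of $M(E_i)$ for all $i$ in a set $I$. Then every value of a block on $\bW$ is a linear combination of its values on tensors whose $i$-th factor lies in $E_i$ for all $i\in I$. The coefficients are polynomials in the $z_i$ and $(z_i-z_j)^{-1}$ that do not depend on the block. In particular, a block on quotients of Weyl modules is determined by its top.
\end{lemma}

\begin{proof}
For $m>0$ and $f=t_i^{-m}$ we have $\Phi(a(-m)_iw)=-\sum_{j\ne i}\Phi(a[f]_jw)$. Since $f$ is regular at the other points, only nonnegative modes occur on the right. Now use induction on the total degree of the factors indexed by $I$.
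\end{proof}

\begin{lemma}\label{weyl}
Let $K=\C$. Every $\g$-invariant functional on $\bigotimes_iE_i$ is the top of a block on $\bigotimes_iM(E_i)$.
\end{lemma}

\begin{proof}
The module $\bigotimes_iM(E_i)$ for $\mathfrak L=\bigoplus_i\g((t_i))\oplus\C\mathbf k$ is induced from the module $\bigotimes_iE_i$ for $\mathfrak L_+=\bigoplus_i\g[[t_i]]\oplus\C\mathbf k$. By the residue theorem, $\g\otimes R$ is a subalgebra of $\mathfrak L$. By partial fractions, $\g\otimes R+\mathfrak L_+=\mathfrak L$ and $(\g\otimes R)\cap\mathfrak L_+=\g$. The Poincar\'e--Birkhoff--Witt theorem gives
\[
\textstyle\bigotimes_iM(E_i)=U(\g\otimes R)\otimes_{U(\g)}\bigotimes_iE_i,
\]
and the claim follows.
\end{proof}

Now let $n=2$ and $(z_1,z_2)=(1,0)$. For $v\in M(\ell,0)$ and $i=1,2$, let $Y_i(v,t)$ be $Y(v,t_i)$ acting on $W_i$. Let $Y_0(v,t)$, acting on $W_0$, be the transpose of the operator $Y(v,t)$ on $W_0'$. Then $Y_i(v,t)w\in\bW((t_i))$ for $w\in\bW$.

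A \emph{$P(1)$-intertwining map} of type $\binom{W_0'}{W_1\,W_2}$ is a map from $W_1\otimes W_2$ to the completion of $W_0'$, or equivalently a functional $\Phi$ on $\bW$, satisfying the Jacobi identity. In components this identity reads
\begin{equation}\label{jac}
\sum_{i=0}^2\Res_{t_i=0}f(t)\,\Phi(Y_i(v,t)w)\,dt=0\qquad(f\in R,\ w\in\bW).
\end{equation}
By the residue theorem and its converse, \eqref{jac} holds for a given $v$ if and only if, for each $w$, the three series $\Phi(Y_i(v,t)w)$ are the expansions of a single function $G_v(w)\in R$. For $V$-modules, it makes no difference whether $v$ ranges over $M(\ell,0)$ or over $V$.

\begin{lemma}\label{jacobi}
The blocks on $W_0\otimes W_1\otimes W_2$ at $(1,0)$ are exactly the $P(1)$-intertwining maps of type $\binom{W_0'}{W_1\,W_2}$.
\end{lemma}

\begin{proof}
For $v=a(-1)\mathbf 1$, equation \eqref{jac} says that $\Phi\circ a[f]=0$. So intertwining maps are blocks.

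Conversely, let $\Phi$ be a block. Clearly $G_{\mathbf 1}$ exists. We assume that $G_v$ exists and construct $G_{a(-m)v}$ for $m>0$. Regard $g=(s-t)^{-m}$ as a function of $s$ with parameter $t$. Expanding it in $s$ at the three points defines operators $a[g]_j:\bW\to R\otimes\bW$, whose sum we call $a[g]$.

Fix $i$, and expand instead in the parameter: $g=\sum_kg_k(s)t_i^k$. Each $g_k$ is rational, with no pole except at the $i$-th point. We have
\[
Y_i(a(-m)v,t)=\sum_kt_i^k\,a[g_k]_i\,Y_i(v,t)-Y_i(v,t)\,a[g]_i .
\]
For $i=1,2$ this is \eqref{iter} for the module vertex operator, and for $i=0$ it is the transpose of that formula. After applying $\Phi$, we may replace $a[g_k]_i$ by $-\sum_{j\ne i}a[g_k]_j$. For $j\neq i$ these operators commute with $Y_i(v,t)$, and $\sum_kt_i^ka[g_k]_jw$ is the expansion of $a[g]_jw$ in $t_i$. Hence $\Phi(Y_i(a(-m)v,t)w)$ is the expansion in $t_i$ of $-G_v(a[g]w)$, where $G_v$ is extended $R$-linearly. This function does not depend on $i$.
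\end{proof}

We next write down the equations imposed by null vectors. For $c\in\C$, let $E(c)$ be the space $E$ with the $\gh_-$-action $a(-m)\mapsto c^ma$. We allow $c=0$, which gives the trivial action. If $F$ is a tensor product of such modules, define
\[
\sigma_F:F\otimes M(E)\to F\otimes E,\qquad y\otimes ue\mapsto u^\dagger y\otimes e\qquad(u\in U(\gh_-)),
\]
where $\dagger$ is the antipode of $U(\gh_-)$. This map is $\g$-equivariant, so
\[
N(F,E)=\sigma_F\bigl(F\otimes JM(E)\bigr)
\]
is a $\g$-submodule of $F\otimes E$. We shall reorder tensor factors without comment.

\begin{lemma}\label{null}
Let $K=\C$, and let $\Phi$ be a block on $\bigotimes_{i=0}^nM(E_i)$ with top $\phi$. Then $\Phi$ vanishes on $E_0\otimes\cdots\otimes E_{n-1}\otimes JM(E_n)$ if and only if
\begin{equation}\label{A}
\phi\ \text{ vanishes on }\ E_0\otimes N\bigl(E_1(z_1^{-1})\otimes\cdots\otimes E_{n-1}(z_{n-1}^{-1}),E_n\bigr).
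\end{equation}
It vanishes on $JM(E_0)\otimes E_1\otimes\cdots\otimes E_n$ if and only if
\begin{equation}\label{B}
\phi\ \text{ vanishes on }\ N\bigl(E_1(z_1)\otimes\cdots\otimes E_{n-1}(z_{n-1}),E_0\bigr)\otimes E_n.
\end{equation}
In particular, the top of a block on objects of $\Ord$ satisfies both conditions.
\end{lemma}

\begin{proof}
For $m>0$, the operator $a[t^{-m}]$ acts as $0$ on $E_0$, as $z_j^{-m}a$ on $E_j$ for $0<j<n$, and as $a(-m)$ on $M(E_n)$. Thus $\Phi=\phi\circ(1\otimes\sigma_F)$ on $E_0\otimes F\otimes M(E_n)$, where $F=\bigotimes_{0<j<n}E_j(z_j^{-1})$. This proves the first statement. For the second, use $a[t^m]$.
\end{proof}

For three points, either set of equations is already sufficient.

\begin{prop}\label{three}
For a $\g$-invariant functional $\phi$ on $E_0\otimes E_1\otimes E_2$, the following are equivalent:
\begin{enumerate}
\item[(1)] $\phi$ is the top of a block on $Q(E_0)\otimes Q(E_1)\otimes Q(E_2)$ at $(1,0)$;
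\item[(2)] $\phi$ vanishes on $E_0\otimes N(E_1(1),E_2)$;
\item[(3)] $\phi$ vanishes on $N(E_1(1),E_0)\otimes E_2$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Phi$ be the unique block on the Weyl modules with top $\phi$. For $i=0,1,2$, consider the condition
\begin{quote}
$(*_i)$\quad $\Phi$ vanishes on all tensors whose $i$-th factor lies in $JM(E_i)$.
\end{quote}
It says that $\Phi(Y_i(v,t)w)=0$ for all $v\in J$ and all $w$. For $i=0$, this uses the definition of the contragredient and the stability of $J$ under $L_0$ and $L_1$. By Lemma \ref{jacobi}, these series are expansions of the rational function $G_v(w)$, and a rational function vanishes as soon as one of its expansions does. So the three conditions $(*_i)$ are equivalent to one another, and hence to (1). By Lemmas \ref{reduce} and \ref{null}, $(*_2)$ is equivalent to (2) and $(*_0)$ is equivalent to (3).
\end{proof}

\section{Tensor products in $\Ord$}

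From now on, $W_i=L(E_i)$ and $W=W_0'$ are objects of $\Ord$.

A \emph{$P(1)$-tensor product} of $W_1$ and $W_2$ is an object $W_1\bt W_2$ with an intertwining operator $\Y$ of type $\binom{W_1\bt W_2}{W_1\,W_2}$ having the following universal property: for every $W$, the map $\eta\mapsto\eta\circ\Y$ is a bijection from $\Hom(W_1\bt W_2,W)$ to the space of intertwining operators of type $\binom W{W_1\,W_2}$. By Section 2.2 and Lemma \ref{jacobi}, we may equally use $P(1)$-intertwining maps, or blocks at $(1,0)$.

\begin{thm}\label{tensor}
The $P(1)$-tensor product exists in $\Ord$, and
\[
W_1\bt W_2=L(E_{12}),\qquad E_{12}=(E_1\otimes E_2)/N(E_1(1),E_2).
\]
\end{thm}

\begin{proof}
The quotient map $q:E_1\otimes E_2\to E_{12}$ is an invariant functional on $E_{12}^*\otimes E_1\otimes E_2$ satisfying condition (2) of Proposition \ref{three}. So it is the top of a block on $Q(E_{12}^*)\otimes W_1\otimes W_2$. Since $q$ is surjective, $E_{12}^*\to Q(E_{12}^*)$ is injective. By \eqref{QL}, $Q(E_{12}^*)'=L(E_{12})$. Thus $L(E_{12})$ lies in $\Ord$, and the block gives an intertwining operator $\Y$ of type $\binom{L(E_{12})}{W_1\,W_2}$ with top $q$.

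The top of any intertwining operator of type $\binom W{W_1\,W_2}$ satisfies (2), so it equals $\eta\circ q$ for a unique $\g$-map $\eta:E_{12}\to E_0^*$. Such maps are the same as morphisms $L(E_{12})\to W$. The universal property follows because a block is determined by its top.
\end{proof}

The universal property makes $\bt$ a bifunctor. We write $\Y$ for all the universal intertwining operators. The coefficients of $\Y$ span $W_1\bt W_2$: their span is a submodule by \eqref{comm}, and the quotient map $\eta$ satisfies $\eta\circ\Y=0$.

By skew-symmetry there is a natural morphism $\Br:W_1\bt W_2\to W_2\bt W_1$ with
\begin{equation}\label{braid}
\Br\bigl(\Y(w_1,x)w_2\bigr)=e^{xL_{-1}}\Y(w_2,e^{\pi\ii}x)w_1.
\end{equation}
The same formula with $e^{-\pi\ii}$ defines its inverse. There are also natural morphisms $\lambda:V\bt W\to W$ and $\rho=\lambda\circ\Br:W\bt V\to W$ with
\begin{equation}\label{unit}
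\lambda\bigl(\Y(v,x)w\bigr)=Y(v,x)w,\qquad\rho\bigl(\Y(w,x)v\bigr)=e^{xL_{-1}}Y(v,-x)w.
\end{equation}
On top levels, $\lambda\circ q$ is the identity and $q$ is surjective. Hence $\lambda$ and $\rho$ are isomorphisms.

The following estimate is the key to associativity.

\begin{prop}\label{bound}
For all but finitely many $x\in\C\setminus\{0,1\}$, the space of blocks on $W_0\otimes W_1\otimes W_2\otimes W_3$ at $(1,x,0)$ has dimension at most $\dim\Hom(W_1\bt(W_2\bt W_3),W)$.
\end{prop}

\begin{proof}
For any $x\in\C$, let $S_x$ be the space of $\g$-invariant functionals on $E_0\otimes E_1\otimes E_2\otimes E_3$ that vanish on
\begin{equation}\label{Sx}
E_0\otimes N\bigl(E_1(x)\otimes E_2(1),E_3\bigr)\quad\text{and}\quad N\bigl(E_1(1)\otimes E_2(x),E_0\bigr)\otimes E_3.
\end{equation}
Let $x\ne0,1$. An element of $U(\gh_-)$ of degree $d$ acts on $E_1(x)\otimes E_2(1)$ by $x^d$ times its action on $E_1(1)\otimes E_2(x^{-1})$. Since $JM(E_3)$ is graded, the two subspaces in \eqref{Sx} are those in \eqref{A} and \eqref{B}. So taking tops embeds the space of blocks at $(1,x,0)$ in $S_x$.

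The space $S_x$ is defined by linear equations whose coefficients are polynomials in $x$. A minor that is nonzero at $x=0$ has only finitely many zeros. Therefore $\dim S_x\le\dim S_0$ for all but finitely many $x$.

Since $\gh_-$ acts trivially on $E_i(0)$, the subspaces \eqref{Sx} at $x=0$ are
\[
E_0\otimes E_1\otimes N(E_2(1),E_3)\quad\text{and}\quad N(E_1(1),E_0)\otimes E_2\otimes E_3.
\]
A functional vanishes on the first exactly when it descends to $E_0\otimes E_1\otimes E_{23}$, where $E_{23}$ is the top level of $W_2\bt W_3$. It then vanishes on the second exactly when the descended functional satisfies condition (3) of Proposition \ref{three}. Thus $S_0$ is the space of blocks on $W_0\otimes W_1\otimes(W_2\bt W_3)$ at $(1,0)$, which is $\Hom(W_1\bt(W_2\bt W_3),W)$.
\end{proof}

\section{Compositions of intertwining operators}\label{sec:comp}

We need compositions for three and four modules, and we treat them together. Let $T$ be a bracketing of $W_1\bt\cdots\bt W_n$, and let $W_T$ be the resulting module. Call the symbol $\bt$ between $W_k$ and $W_{k+1}$ \emph{node $k$}, and let $I_k$ be the set of indices in its left argument. Replacing each node $A\bt B$ by $\Y(A,x_k)B$ gives a formal series $\Y_T(w_1,\dots,w_n)$ in $x_1,\dots,x_{n-1}$. By induction, the coefficients of these series span $W_T$. For a morphism $\eta:W_T\to W$, put
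\[
\Phi_\eta(w_0\otimes\cdots\otimes w_n)=\langle w_0,\eta\,\Y_T(w_1,\dots,w_n)\rangle .
\]

We also use the coordinates $z_i=\sum_{k:\,i\in I_k}x_k$. Thus $z_n=0$, and $x_k=z_k-z_r$ if $W_r$ is the last factor in the right argument of node $k$. For $n=3$, the two compositions are the product $\Y(w_1,z_1)\Y(w_2,z_2)w_3$ and the iterate $\Y(\Y(w_1,z_1-z_2)w_2,z_2)w_3$.

Let $K_T$ be the ring spanned by the products of a monomial $x^\alpha$, $\alpha\in\Q^{n-1}$, with a formal power series in the \emph{ratios} $x_{k'}/x_k$, where node $k'$ lies directly inside node $k$. For homogeneous $w_i$, the terms of $\Phi_\eta$ correspond to the choices of a weight $h_{k'}$ for the output of each inner node $k'$. Up to a fixed factor, the corresponding monomial is $\prod_{k'}(x_{k'}/x_k)^{h_{k'}}$. Hence $\Phi_\eta$ takes values in $K_T$.

For $i<j$, let $k$ be the node with $W_i$ in its left argument and $W_j$ in its right argument. Then
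\begin{equation}\label{diff}
z_i-z_j=x_k+\sum\pm x_{k'},
\end{equation}
where the sum is over certain nodes inside $k$. So $z_i-z_j$ is invertible in $K_T$. Let $D_T$ be the open convex set of positive real points at which $x_k>\sum x_{k'}$ in each expression \eqref{diff}. The geometric series for $(z_i-z_j)^{-1}$ converges absolutely on $D_T$. For the product, $D_T$ is given by $z_1>z_2>0$. For the iterate, it is given by $z_2>z_1-z_2>0$.

\begin{lemma}\label{formal}
The map $\Phi_\eta$ is a block over $K_T$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. Choose an innermost product $W_i\bt W_{i+1}$ in $T$ and put $x=x_i=z_i-z_{i+1}$. Regarding this product as one module at $z_{i+1}$ gives a bracketing $T^0$ of $n-1$ modules. By induction we have a block $\Phi^0$ over $K_{T^0}$ with
\[
\Phi_\eta(w)=\Phi^0(\tilde w),\qquad\tilde w=w_0\otimes\cdots\otimes\Y(w_i,x)w_{i+1}\otimes\cdots\otimes w_n.
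\]
We view elements of $K_T$ as series in $x$ over $K_{T^0}$ with exponents bounded below. In the sums that follow, each power of $x$ receives finitely many contributions.

Let $f=(t-z_j)^m$. Substitute $z_i=z_{i+1}+x$ and expand $f=\sum_{p\ge0}x^pf_p$. Each $f_p$ lies in the ring $R$ for $T^0$. On every factor other than $W_i$ and $W_{i+1}$, the operators $a[f]$ and $\sum_px^pa[f_p]$ act in the same way. For those two factors we have
\[
\Y(a[f]_iw_i,x)w_{i+1}+\Y(w_i,x)a[f]_{i+1}w_{i+1}=\sum_px^p\,a[f_p]_{i+1}\Y(w_i,x)w_{i+1}.
\]
Indeed, for $j=i$ this is \eqref{iter}. For $j\ne i$ we have $f=f_0$, and it is \eqref{comm} applied to each term of the expansion of $f$ at $z_{i+1}$. Therefore $\Phi_\eta(a[f]w)=\sum_px^p\Phi^0(a[f_p]\tilde w)=0$.
\end{proof}

Let $\phi_\eta$ be the top of $\Phi_\eta$. For $i\ne j$ in $\{1,\dots,n\}$, let $\Omega_{ij}$ be $\sum_bb\otimes b$ acting on $E_i\otimes E_j$.

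\begin{prop}\label{conv}
At every point $z\in D_T$, the series $\Phi_\eta(w)$ converge absolutely and their sums form a block $\Phi_\eta(z)$ over $\C$. The tops satisfy the KZ equations
\begin{equation}\label{KZ}
\kappa\frac{\partial\phi}{\partial z_i}=\sum_{j\ne i}\frac{\phi\circ\Omega_{ij}}{z_i-z_j}\qquad(1\le i<n).
\end{equation}
For each fixed $z\in D_T$, the linear map $\eta\mapsto\Phi_\eta(z)$ is injective.
\end{prop}

\begin{proof}
Write $\phi=\phi_\eta$. By \eqref{der}, differentiating in $x_k$ amounts to applying $L_{-1}$ to each $w_i$ with $i\in I_k$ and summing. By \eqref{sug} and Lemma \ref{formal} with $f=(t-z_i)^{-1}$, applying $\kappa L_{-1}$ to the $i$-th factor of a vector in $E_0\otimes\cdots\otimes E_n$ produces the right side of \eqref{KZ}. The terms with $i,j\in I_k$ cancel in pairs, so
\begin{equation}\label{KZx}
\kappa\,x_k\frac{\partial\phi}{\partial x_k}=\sum_{i\in I_k,\ j\notin I_k}\frac{x_k}{z_i-z_j}\,\phi\circ\Omega_{ij}
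\end{equation}
as formal series. This is the system \eqref{KZ} in the coordinates $x_k$. In \eqref{KZx}, the node separating $i$ from $j$ either is $k$ or contains $k$. Thus each $x_k/(z_i-z_j)$ is a power series in the ratios.

Let $d_k$ be the number of nodes strictly containing node $k$, and put $|\alpha|=\sum_kd_k\alpha_k$. Every ratio is a monomial with $|\alpha|=1$. Write $\phi=\sum_\alpha\phi_\alpha x^\alpha$. Multiplying \eqref{KZx} by $d_k/\kappa$ and summing over $k$ gives
\[
|\alpha|\,\phi_\alpha=\sum_{|\beta|\ge0}\phi_{\alpha-\beta}\circ\Gamma_\beta,
\]
where the matrix series $\sum_\beta\Gamma_\beta x^\beta$ converges absolutely on $D_T$. Fix a point of $D_T$ and choose $C>\sum_\beta\|\Gamma_\beta\|x^\beta$. The sum $s(r)=\sum_{|\alpha|\le r}\|\phi_\alpha\|x^\alpha$ has finitely many terms, and for $r\ge2C$ the recursion gives
\[
2C\bigl(s(r)-s(2C)\bigr)\le\sum_{2C<|\alpha|\le r}|\alpha|\,\|\phi_\alpha\|x^\alpha\le C\,s(r).
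\]
Hence $s(r)\le2s(2C)$ for all such $r$, and $\phi$ converges absolutely.

The elements of $K_T$ that converge absolutely on $D_T$ form a subring containing the $z_i$ and $(z_i-z_j)^{-1}$, and evaluation at $z$ is a homomorphism on this subring. By Lemma \ref{reduce}, every $\Phi_\eta(w)$ lies in it. By Lemma \ref{formal}, $\Phi_\eta(z)$ is a block.

Our series are Laurent series in suitable roots of the $x_k$, absolutely convergent on an open set. So they may be differentiated term by term, and they are determined by their sums. In particular, \eqref{KZ} holds on $D_T$. If $\Phi_\eta(z)=0$ at one point, then $\phi$ vanishes on the convex set $D_T$, by uniqueness for linear differential equations. Then $\Phi_\eta=0$ as a formal series, by Lemma \ref{reduce}. Since the coefficients of $\Y_T$ span $W_T$, we get $\eta=0$.
\end{proof}

\section{The braided tensor category structure on $\Ord$}

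\begin{thm}\label{assoc}
There is a unique morphism $\A:W_1\bt(W_2\bt W_3)\to(W_1\bt W_2)\bt W_3$ such that
\begin{equation}\label{ass}
\bigl\langle w',\A\,\Y(w_1,z_1)\Y(w_2,z_2)w_3\bigr\rangle=\bigl\langle w',\Y(\Y(w_1,z_1-z_2)w_2,z_2)w_3\bigr\rangle
\end{equation}
for all $w',w_1,w_2,w_3$ and all real $z_1>z_2>z_1-z_2>0$. It is a natural isomorphism.
\end{thm}

\begin{proof}
Take $W=(W_1\bt W_2)\bt W_3$, and choose $x\in(\frac12,1)$ outside the finite exceptional set of Proposition \ref{bound}. The point $z=(1,x,0)$ lies in $D_T$ for both bracketings. By Proposition \ref{conv}, the map $\eta\mapsto\Phi_\eta(z)$ embeds $\Hom(W_1\bt(W_2\bt W_3),W)$ in the space of blocks at $z$. By Proposition \ref{bound}, it is bijective. The right side of \eqref{ass} is a block at $z$, so there is exactly one $\A$ for which \eqref{ass} holds at this point.

The tops of the two sides of \eqref{ass} solve \eqref{KZ} on the convex set $z_1>z_2>z_1-z_2>0$ and agree at one point. So they agree throughout, and \eqref{ass} follows from Lemma \ref{reduce}. Naturality follows from \eqref{ass} and the injectivity in Proposition \ref{conv}.

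If $\eta\circ\A=0$, then $\Phi_\eta(z)=\Phi_{\eta\A}(z)=0$, so $\eta=0$. Thus $\A$ is surjective. The same holds for the reversed triple, and we obtain surjections
\begin{align*}
W_1\bt(W_2\bt W_3)&\twoheadrightarrow(W_1\bt W_2)\bt W_3\cong W_3\bt(W_2\bt W_1)\\
&\twoheadrightarrow(W_3\bt W_2)\bt W_1\cong W_1\bt(W_2\bt W_3),
\end{align*}
where the isomorphisms come from $\Br$. These modules have finite length, so $\A$ is an isomorphism.
\end{proof}

\begin{rema}\label{same}
Formulas \eqref{braid}, \eqref{unit} and \eqref{ass} are those characterizing the braiding, unit and associativity isomorphisms in \cite[Part VIII, Section 12.2]{HLZ}; see also \cite[Section 3.3]{CKM}. To compare notation, realize the $P(z)$-tensor product on the module $W_1\bt W_2$, with the intertwining map $\Y(\cdot,z)$. Parallel transport along the positive real axis is then the identity, and transport from $-1$ to $1$ through the upper half-plane gives the factor $e^{\pi\ii}$ in \eqref{braid}. By absolute convergence and analytic continuation, \eqref{ass} also holds on the complex region $|z_1|>|z_2|>|z_1-z_2|>0$, with branches continued from the real one.
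\end{rema}

We can now prove the main result, which is Theorem 6.6 and Proposition 6.7 of \cite{CHY}.

\begin{thm}\label{main}
Let $\ell$ be admissible. The bifunctor $\bt=\bt_{P(1)}$, the unit object $L(\ell,0)$ and the isomorphisms $\A$, $\Br$, $\lambda$, $\rho$ make $\Ord$ a braided tensor category. The operator $\theta=e^{2\pi\ii L_0}$ is a twist on it.
\end{thm}

\begin{proof}
\emph{The triangle.} We compare the morphisms $(\rho\bt1)\circ\A$ and $1\bt\lambda$ from $W_1\bt(V\bt W_2)$ to $W_1\bt W_2$. The top level of $V$ is $\C\mathbf 1$. By \eqref{unit} and \eqref{ass}, the tops of the two associated blocks are
\[
\langle e_0,\Y(e^{(z_1-z_2)L_{-1}}e_1,z_2)e_2\rangle\quad\text{and}\quad\langle e_0,\Y(e_1,z_1)e_2\rangle.
\]
They agree for $z_2>z_1-z_2>0$, by \eqref{der} and the binomial series. The morphisms are therefore equal, by Proposition \ref{conv}.

\medskip
\emph{The pentagon.} The point $z=(7,6,4,0)$ lies in $D_T$ for all five bracketings of four modules:
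\[
\begin{array}{c|c|l}
T&(x_1,x_2,x_3)&\text{inequalities defining }D_T\\\hline
1(2(34))&(7,6,4)&x_1>x_2>x_3\\
(12)(34)&(1,6,4)&x_2>x_1+x_3\\
1((23)4)&(7,2,4)&x_3>x_2,\ \ x_1>x_2+x_3\\
(1(23))4&(3,2,4)&x_3>x_1>x_2\\
((12)3)4&(1,2,4)&x_2>x_1,\ \ x_3>x_1+x_2
\end{array}
\]
Let $\gamma:W_T\to W_{T'}$ be an edge of the pentagon. We claim that $\Phi_{\eta\gamma}(z)=\Phi_\eta(z)$ for every $\eta:W_{T'}\to W$. Each side is an absolutely convergent double series, indexed by the weights of two intermediate modules. One of these weights is common to both sides: it belongs to an argument, or to the output, of the associativity isomorphism in $\gamma$. Fix this weight and sum over the other. The resulting sums agree by \eqref{ass}, applied at the pairs shown here:
\[
1(2(34))\xrightarrow{(7,6)}(12)(34)\xrightarrow{(6,4)}((12)3)4,
\]
\[
1(2(34))\xrightarrow{(6,4)}1((23)4)\xrightarrow{(7,4)}(1(23))4\xrightarrow{(3,2)}((12)3)4.
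\]
This proves the claim. The two composites thus have the same block at $z$, and they are equal by Proposition \ref{conv}.

\medskip
\emph{The hexagons.} Let $T$ be a bracketing of $W_1,W_2,W_3$ taken in any order, with the point $z_i$ always attached to $W_i$. The variables of $T$ are differences of the $z_i$. So for $\eta:W_T\to W$ we may regard $\phi_\eta$ as a translation-invariant function on a convex open subset of $\mathbb R^3$, which we still call $D_T$. It satisfies \eqref{KZ} for all three indices, since both sides sum to zero over $i$.

The KZ system is integrable, so its solutions continue along paths on which the $z_i$ are distinct. The set
\[
U=\{z\in\C^3: z_1,z_2,z_3\text{ distinct},\ \operatorname{Im}z_1\le\operatorname{Im}z_2\le\operatorname{Im}z_3\}
\]
contains every $D_T$ and is star-shaped about $(-\ii,0,\ii)$. Hence $\phi_\eta$ has a single-valued continuation to $U$, and this continuation determines $\eta$.

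Call an isomorphism $\gamma:W_T\to W_{T'}$ \emph{compatible} if $\phi_{\eta\gamma}=\phi_\eta$ on $U$ for all $W$ and all $\eta:W_{T'}\to W$. Composites and inverses of compatible isomorphisms are compatible. Taking $\eta=1$ shows that there is at most one compatible isomorphism for given $T$ and $T'$. It therefore suffices to show that every edge of the two hexagons is compatible. For the associativity isomorphisms, this is \eqref{ass}.

Each remaining edge applies $\Br$ to a node $A\bt B$ with $A=W_1$ or $B=W_3$. Write the series $\phi_\eta$ as $H(x',y')$, where $x'$ and $y'$ are the variables of the inner and outer nodes of $T'$. It converges for $0<|x'|<|y'|$. Let $x$ and $y$ be the corresponding variables of $T$. By \eqref{der},
\[
\Y(e^{xL_{-1}}w,y)=\Y(w,y+x),\qquad\Y(w,y)e^{xL_{-1}}=e^{xL_{-1}}\Y(w,y-x).
\]
Also, $E_0$ annihilates $L_{-1}W$. So \eqref{braid} gives
\[
\phi_{\eta\gamma}=
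\begin{cases}
H(x,e^{\pi\ii}y)&\text{if }\gamma=\Br,\\
H(e^{\pi\ii}x,y+x)&\text{if }\gamma=\Br\bt1,\\
H(e^{\pi\ii}x,y-x)&\text{if }\gamma=1\bt\Br.
\end{cases}
\]
These formal identities hold numerically for $0<x\ll y$, since they are substitutions into convergent series.

In each case the arguments of $H$ are the variables of $T'$ at the same point $z$. Thus $\phi_{\eta\gamma}$ is the continuation of $\phi_\eta$ from $D_{T'}$ to $D_T$ along a path on which $|x'|\ll|y'|$, the variable of the braided node turns through the angle $+\pi$, and the other variable stays near the positive real axis. If $A=W_1$, we get such a path by moving $z_1$ along a half circle below the real axis and fixing the other two points. If $B=W_3$, we move $z_3$ along a half circle above the real axis instead. Both paths lie in $U$. So $\gamma$ is compatible, and both hexagons commute.

\medskip
\emph{The twist.} The operator $\theta$ is a natural automorphism and is the identity on $V$. The weights of the coefficients of $\Y$, and \eqref{braid} applied twice, give
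\[
\theta\,\Y(w_1,x)w_2=\Y(\theta w_1,e^{2\pi\ii}x)\theta w_2=\Br^2\bigl(\Y(\theta w_1,x)\theta w_2\bigr).
\]
Hence $\theta_{W_1\bt W_2}=\Br^2\circ(\theta_{W_1}\bt\theta_{W_2})$.
\end{proof}

\end{document}
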